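\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\sV}{{\mathsf V}}
\newcommand{\sm}{{\mathsf s}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\sub}{\subseteq}
\newcommand{\mto}{\mapsto}
\newcommand{\ls}{\lesssim}
\newcommand{\wn}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Ad}{Ad}
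\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\BCH}{BCH}

\begin{document}
\begin{center}
{\Large\bf Full diffeomorphism groups of compact convex\\[2mm]
sets, and their closed subgroups}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
We prove that the group $\Diff(K)$ of all smooth diffeomorphisms of a compact convex set $K\sub\R^n$ with non-empty interior is an $L^1$-regular Fr\'echet--Lie group, with no hypothesis on $\partial K$. The same holds for each closed subgroup of $\Diff(K)$, and for each closed subgroup of the diffeomorphism group of a compact manifold without boundary. The Lie group structure is determined by its smooth families. Its topology may have to be finer than the $C^\infty$-topology, even for $\Diff(K)$.
\end{abstract}
{\bf Classification:} 22E65 (primary); 58D05, 58C15 (secondary)\\[4mm]
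{\Large\bf Introduction and statement of the main results}\\[4mm]
Let $K\sub\R^n$ be compact and convex, with non-empty interior. Gl\"ockner and Neeb \cite{GN} showed that the diffeomorphisms of $K$ which are the identity on $\partial K$ form a $C^0$-regular Lie group $\Diff_{\partial K}(K)$. If the boundary is allowed to move, the available results need assumptions on its shape. The full group $\Diff(K)$ is known to be a regular Lie group for polytopes \cite{G22} (for $L^1$-regularity, see \cite{GSu}), for compact manifolds with smooth boundary \cite{GrS}, and, by recent work of Jakob \cite{Jak}, for compact locally polyhedral manifolds. The charts in these cases come from local additions adapted to the boundary. We give a different construction, which applies to every convex body.

As in \cite{GN}, a map on $K$ is \emph{smooth} if it is smooth on the interior and it extends continuously to $K$, together with all its derivatives. The \emph{$C^\infty$-topology} on $\Diff(K)$ is the one induced by the Fr\'echet space $C^\infty(K,\R^n)$. Manifolds are modelled on locally convex spaces and need not be second countable.\\[3mm]
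{\bf Theorem A.} \emph{For each compact convex set $K\sub\R^n$ with non-empty interior, $\Diff(K)$ is an $L^1$-regular Fr\'echet--Lie group. Its Lie algebra consists of the smooth vector fields on $K$ whose integral curves exist in $K$ for all real times. A map $f$ from a smooth manifold $M$ to $\Diff(K)$ is smooth if and only if $M\times K\to K$, $(p,x)\mto f(p)(x)$ is smooth.}\\[3mm]
Here a Lie group $G$ with Lie algebra $\cg$ is \emph{$L^1$-regular} if, for each $\gamma\in L^1([0,1],\cg)$, the problem $\zeta'=\gamma.\zeta$, $\zeta(0)={\bf e}$ has an absolutely continuous solution, and $\gamma\mto\zeta$ is smooth as a map to $C([0,1],G)$. This implies $C^0$-regularity and hence regularity in Milnor's sense (see \cite{G16}, \cite{G20}).

Theorem A is the case $H=\Diff(K)$ of the following analogue of Cartan's closed subgroup theorem.\\[3mm]
{\bf Theorem B.} \emph{Let $K\sub\R^n$ be a compact convex set with non-empty interior, or a compact smooth submanifold without boundary. Let $H$ be a subgroup of $\Diff(K)$ which is closed in the $C^\infty$-topology. Then $H$ has a unique smooth manifold structure such that a map $f$ from a smooth manifold to $H$ is smooth if and only if $(p,x)\mto f(p)(x)$ is smooth. It makes $H$ an $L^1$-regular Lie group. The Lie algebra of $H$ is the Fr\'echet space $\cg$ of all smooth vector fields whose flow lies in $H$, with the $C^\infty$-topology.}\\[3mm]
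Taking $H=\Diff_{\partial K}(K)$, we recover the group of \cite{GN}. One cannot require $H$ to be a submanifold of $C^\infty(K,\R^n)$, as it is in \cite{GN} and \cite{G22}:\\[3mm]
{\bf Theorem C.} \emph{There is a compact convex set $K\sub\R^3$ with non-empty interior such that $\Diff(K)$ is not locally connected in the $C^\infty$-topology, and hence is not a Lie group in that topology.}\\[3mm]
For compact manifolds, many particular closed subgroups are known to be Lie groups. We mention the groups of volume preserving and of symplectic diffeomorphisms \cite{EM}, the subgroups covered by Omori's Frobenius theorem \cite{Omo}, and certain groups of Poisson diffeomorphisms \cite{Smi}. The examples in \cite{Mar} and \cite{MNR} show that a closed subgroup need not be a Lie group with the induced topology, or with a finer second countable one. They are compatible with Theorem B, which allows a finer topology with uncountably many components. In the terminology of \cite{Nee}, the theorem says that $H$ is an initial Lie subgroup. Subgroups of general Lie groups need not have this property \cite{G08}.

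The difficulty is that $\cg$ is not known to have a complement or smoothing operators, so that the Nash--Moser theorem \cite{Ham} is not available, and that the exponential map need not be a chart. We shall expand a vector field as $X=\sum_m B_{m-1}V_m$, with rapidly decreasing $V_m\in\cg$ and invertible operators $B_m$, and assign to it the infinite product $\Phi(X)=\prod_m\exp(a_mV_m)$. The operators $B_m$ and $a_m$ are universal linear combinations of adjoint operators. They are designed so that $\Phi(X)$ is almost independent of the choice of the $V_m$ (Sections~\ref{formal} and \ref{eval}). This leaves room for a non-linear choice of the $V_m$, which replaces smoothing (Section~\ref{select}). The map $\Phi$ then yields a chart (Sections~\ref{chart} and \ref{lie}). The doubly exponential scales and the use of interpolation are borrowed from the Nash--Moser method. Letting the order of approximation increase slowly is the idea of Borel's lemma, and Lemma~\ref{trotter} is a quantitative form of Trotter's product formula.

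\section{Preliminaries and notation}

\begin{numba}\label{norms}
From now on, $K$ and $H$ are as in Theorem B. We write $gh$ for $g\circ h$. For $u\in C^\infty(K,\R^n)$, let $\|u\|_k$ be the largest supremum norm of a derivative of order at most $k$. If $K$ is a submanifold, we use the norm of the extension of $u$ given by a fixed tubular projection and a cut-off function with values in $[0,1]$. For a diffeomorphism $g$, put $|g|_k:=\|g-\id\|_k$. The notation $A\ls B$ means $A\leq CB$, where $C$ depends only on $K$, the orders of the norms, and parameters which are indicated.

We also use these conventions, and the estimates below, on $[0,1]\times K$. There they apply to smooth families of vector fields and diffeomorphisms, a family $(g_t)$ being regarded as the map $(t,x)\mto(t,g_t(x))$.
\end{numba}

\begin{numba}
We need the standard inequalities
\begin{gather}
\|u\|_l\ls\|u\|_0^{1-l/k}\|u\|_k^{l/k}\qquad(0\leq l\leq k),\label{interp}\\
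\|u\circ g\|_k\ls\|u\|_k(1+|g|_1)^k+\|u\|_1|g|_k\qquad(k\geq1),\notag
\end{gather}
and $|g^{-1}|_k\ls|g|_k$ if $|g|_1\leq\frac12$. See \cite[Appendix A]{Hor} for convex sets; the case of a submanifold follows by extension and restriction. Let $|g_i|_1\leq\frac12$ and $\sigma:=\sum_i|g_i|_1$. Using $gw-\id=(w-\id)+(g-\id)\circ w$ and induction, we find that $w=g_1^{\pm1}\cdots g_N^{\pm1}$ satisfies
\begin{equation}\label{prod}
1+|w|_1\leq e^{C\sigma},\qquad |w|_k\leq C_k\,e^{C_k\sigma}\sum_i|g_i|_k,
\end{equation}
with constants independent of $N$. The same identity gives
\begin{equation}\label{sum}
\Big\|g_1\cdots g_N-\id-\sum_i(g_i-\id)\Big\|_0\ls\sigma\sum_i|g_i|_0 .
\end{equation}
\end{numba}

\begin{numba}
A \emph{path} is a smooth family $c\colon[0,1]\to H$ with $c(0)=\id$. Its norms $|c|_k$ are taken on $[0,1]\times K$. Note that $|c(\alpha\,\cdot)|_k\ls\alpha|c|_{k+1}$ for $0\leq\alpha\leq1$. Let $\cg$ be the set of all velocities $c'(0)$ of paths. By (\ref{prod}), the maps $c(t/N)^{\pm N}$ are bounded in each norm. They converge uniformly to the flow of $\pm c'(0)$, and hence in each norm. As $H$ is closed, $\cg$ is the set of all vector fields whose flow $t\mto\exp(tX)$ lies in $H$, and $\cg$ is closed in $C^\infty(K,\R^n)$. Products and conjugates of paths show that $\cg$ is a vector space which is invariant under
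\[
\Ad(g)Z:=(Dg\cdot Z)\circ g^{-1}\qquad(g\in H).
\]
So $\cg$ is a Lie algebra under $[A,Z]:=\ad(A)Z:=\frac{d}{dt}\big|_{t=0}\Ad(\exp tA)Z$ (cf.\ \cite[Appendix B]{BGH}).
\end{numba}

\begin{numba}\label{flows}
If $A\in\cg$ and $\|A\|_1\leq1$, then the path $c(t)=\exp(tA)$ satisfies $|c|_k\ls\|A\|_k$, and $\|\exp A-\id-A\|_0\ls\|A\|_0\|A\|_1$. If $|g|_1\leq\frac12$, the operator norms of $\Ad(g)^{\pm1}$ for $\|\cdot\|_l$ are bounded in terms of $|g|_{l+1}$. Composition and $\exp$ are Lipschitz for $\|\cdot\|_l$ on sets which are bounded for $\|\cdot\|_{l+1}$.

Let $\BCH_q$ be the Baker--Campbell--Hausdorff series up to degree $q$, and put $\log_q(x):=\sum_{i=1}^q(-1)^{i-1}(x-1)^i/i$. By Taylor's formula, for all $l,q$ there is $r$ such that $\|A\|_r,\|A'\|_r\leq\delta\leq1$ implies
\begin{gather}
\|\exp A\,\exp A'-\exp\BCH_q(A,A')\|_l\ls\delta^{q+1},\label{bch}\\
\|(x-1)^{q+1}Z\|_l+\|\log_q(x)Z-[A,Z]\|_l\ls\delta^{q+1}\|Z\|_r,\label{adlog}
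\end{gather}
where $x:=\Ad(\exp A)$.
\end{numba}

\begin{numba}\label{calc}
We use the differential calculus of \cite{GN} and the following facts.
\begin{itemize}
\item[(a)] A map $f$ to $C^\infty(K,\R^n)$ is smooth if and only if $(p,x)\mto f(p)(x)$ is smooth \cite{AaS}. Pointwise products and inverses of such maps with values in $\Diff(K)$ are again smooth (\cite[Lemma 4.1]{GN} and \cite[\S4]{G22} for convex sets, \cite{Ham} for manifolds).
\item[(b)] A map between open subsets of Fr\'echet spaces is smooth if it takes smooth curves to smooth curves \cite{KaM}.
\item[(c)] Let $\theta\colon\Omega\times\cg\to\cg$ be smooth, with $\Omega\sub\cg$ open, and let each $\theta(X):=\theta(X,\cdot)$ be linear and bijective. If $(X,Z)\mto\theta(X)^{-1}Z$ is continuous, then it is smooth \cite[Lemma 2.3]{GN}.
\end{itemize}
\end{numba}

\begin{numba}
We fix the scales
\[
\ve_m:=\exp(-(3/2)^m),\qquad\tau_m:=\ve_m^{2/3},\qquad\eta_m:=\ve_m^{8/5}.
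\]
Thus $\ve_{m+1}=\ve_m^{3/2}$. A sequence $\sm_m\geq1$ is called \emph{slow} if $\log\sm_m=o((3/2)^m)$. If $\sm_m$ is slow, so is $\sm_1\cdots\sm_m$. The symbol $\sm_m$ stands for a slow sequence which may change from line to line, and which may depend on the same parameters as a constant.
\end{numba}

\section{Auxiliary results}

Both lemmas of this section produce a path whose norms are controlled for all $k$ at once, with no loss of derivatives. Put $b:=4n+7$.

\begin{la}\label{trotter}
Let $\delta>0$ be sufficiently small. Let $U=\sum_i\alpha_ic_i'(0)$ be a finite sum, with paths $c_i$, such that $\sum_i|\alpha_i|\leq\delta^{-1}$, $|c_i|_4\leq\delta^{-1}$ and $\|U\|_1\leq1$. Then there is a path $c$ such that, for all $k\geq1$,
\[
\|c'(0)-U\|_0+\sup_t\|c(t)-\exp(tU)\|_0\ls\delta,\qquad|c|_k\ls\delta^{-b}\max_i|c_i|_k .
\]
\end{la}
\begin{proof}
Choose a $\delta^4$-dense subset of $K$ with $\ls\delta^{-4n}$ points. By Carath\'eodory's theorem, $U$ agrees on it with a sum $U'=\sum_i\alpha_i'c_i'(0)$ which has $\ls\delta^{-4n}$ non-zero terms and satisfies $\sum_i|\alpha_i'|\leq\delta^{-1}$. Since $\|U'-U\|_2\ls\delta^{-2}$, we get $\|U'-U\|_0\ls\delta^2$, and $\|U'\|_1\ls1$ by (\ref{interp}).

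Put $h(s):=\prod_ic_i(\delta^3|\alpha_i'|s)^{\pm1}$, with the sign of $\alpha_i'$ in the exponent. Then $h'(0)=\delta^3U'$. By (\ref{prod}), $|h|_3\ls1$ and $|h|_k\ls\delta^{-4n}\max_i|c_i|_k$. Let $N:=\lceil\delta^{-7}\rceil$ and $d(t):=h(t/(N\delta^3))$. Taylor's formula gives $|d|_1\ls1/N$ and $\|d(t)-\exp(tU/N)\|_0\ls\delta/N$. The path $c:=d^N$ has velocity $U'$. The remaining estimates follow from (\ref{prod}) and a telescoping sum.
\end{proof}

\begin{la}\label{shorten}
There is $\sigma_*>0$ with the following property. Let $c$ be a path with $|c|_{40}\leq\sigma_*$ and $|c(1)|_0\leq\ve<\sigma_*$. Then there is a path $c^*$ such that, for all $k\geq1$,
\[
|c^*|_0\ls\ve,\qquad\|(c^*)'(0)-(c(1)-\id)\|_0\ls\ve^{5/3},\qquad|c^*|_k\ls\ve^{-3}|c|_k .
\]
\end{la}
\begin{proof}
Suppose that $|c|_2\leq\sigma$ with $\sigma$ small, and let $N:=\lceil1/\sigma\rceil$. We run through $N$ pieces of $c$ simultaneously:
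\[
c^\sharp:=d_0\cdots d_{N-1},\qquad d_i(t):=c(i/N)^{-1}c((i+t)/N).
\]
Then $c^\sharp(1)=c(1)$. Moreover, $|d_i|_k\ls|c|_k$, $|d_i|_1\ls\sigma/N$ and $\|d_i(t)-\id-td_i'(0)\|_0\ls\sigma/N^2$. Hence (\ref{prod}) and (\ref{sum}) give
\[
|c^\sharp|_k\ls\sigma^{-1}|c|_k,\qquad\|c^\sharp(t)-\id-t(c^\sharp)'(0)\|_0\ls\sigma^2 .
\]
Taking $t=1$, we conclude that
\begin{equation}\label{sharp}
\|(c^\sharp)'(0)-(c(1)-\id)\|_0\ls\sigma^2,\qquad|c^\sharp|_0\ls\ve+\sigma^2 .
\end{equation}
Assume in addition that $\ve\leq\sigma^2$ and $|c|_{40}\leq\sigma^{-2}$. Then $|c^\sharp|_{40}\ls\sigma^{-3}$, and (\ref{interp}) yields $|c^\sharp|_2\ls\sigma^{7/4}$. So, if $\sigma$ is at most some constant $\bar\sigma$, the path $c^\sharp$ satisfies the two norm bounds with $\sigma^{5/3}$ in place of $\sigma$.

Put $\sigma_*:=\bar\sigma^{5/3}$. Choose $J\geq0$ and $\sigma_0\in[\sigma_*,\bar\sigma]$ such that the recursion $\sigma_{j+1}=\sigma_j^{5/3}$ leads to $\sigma_J=\ve^{5/6}$. Then $\ve\leq\sigma_j^2$ for $j<J$. Apply the construction successively with $\sigma_0,\dots,\sigma_J$, and call the result $c^*$. The first two assertions are (\ref{sharp}) for $\sigma_J$. The third holds because $\prod_j\sigma_j^{-1}\leq\ve^{-25/12}$ and $J=O(\log\log(1/\ve))$.
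\end{proof}

\section{A formal recursion}\label{formal}

Nothing in this section depends on $K$ or $H$. The aim is to pass from a polynomial $F_{m-1}$ to a polynomial $F_m$ such that
\[
\exp F_{m-1}(V+T_mR)\quad\mbox{is very close to}\quad\exp(a_mV)\exp F_m(R)
\]
for small $V$ and $R$. Brackets with $V$, which lose derivatives, will be replaced by finite differences of adjoint operators, which do not.

\begin{numba}
Put $\ell_m:=\lfloor(3/2)^m/\sqrt m\rfloor$ and $\Gamma_0:=\{1\}$. Let $\Gamma_m$ be the free group on the generators of $\Gamma_{m-1}$ and new \emph{letters $x_{m,y}$ of stage $m$}, one for each $y\in\Gamma_{m-1}$ of word length $\ell(y)\leq\ell_m$. Let $\cA_m$ be the convolution algebra of all real series $a=\sum_{y\in\Gamma_m}\alpha_yy$ such that
\[
\wn a_\lambda:=\sum_y|\alpha_y|e^{\lambda\ell(y)}<\infty\quad\mbox{for all $\lambda\geq0$.}
\]
A \emph{monomial} is a formal iterated bracket of symbols $y\sR$ and $y\sV$, with $y\in\Gamma_m$. Its \emph{degree} is the number of its symbols, and its \emph{length} is the largest $\ell(y)$ which occurs. A \emph{polynomial} is a finite linear combination of monomials. The bracket is bilinear, and no other identities are imposed. We define $\wn\cdot_\lambda$ on polynomials by the same formula, using the lengths of the monomials. The group $\Gamma_m$ acts by multiplying all symbols from the left. The norms are submultiplicative for brackets and for this action. We write $F^{\leq q}$ for the part of $F$ of degree at most $q$.
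\end{numba}

\begin{numba}
Fix $m$ and an order $p$. Consider monomials over $\Gamma_{m-1}$ of length at most $\ell_m$. For those which do not contain $\sR$, define elements of $\cA_m$ by
\[
d(y\sV):=\tau_m\log_p(x_{m,y}),\qquad d([u,v]):=d(u)d(v)-d(v)d(u).
\]
For those which contain $\sR$, we eliminate $\sV$ by the rules $E(y\sR):=y\sR$ and
\[
E[u,v]:=\begin{cases}[Eu,Ev]&\mbox{if $u$ and $v$ contain $\sR$,}\\
d(u)Ev&\mbox{if $u$ does not contain $\sR$,}\\
-d(v)Eu&\mbox{if $v$ does not contain $\sR$.}\end{cases}
\]
We extend $E$ linearly. If $u$ has $i$ symbols $y\sV$ and $j\geq1$ symbols $y\sR$, then $Eu$ is homogeneous of degree $j$, and
\begin{equation}\label{elim}
\wn{Eu}_\lambda\leq(2^{p+2}e^{\lambda p}\tau_m)^i\wn u_\lambda .
\end{equation}
\end{numba}

\begin{numba}\label{recur}
Start with $F_0:=\sR$. Suppose that $F=F_{m-1}$ is a polynomial in $\sR$ over $\Gamma_{m-1}$ with linear part $\sR$, whose monomials have length at most $\ell_m$ and degree at most $p=p_m$. The orders $p_m$ are chosen below. Let $P_m$ be the part of
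\[
\BCH_p(-F(\sV),F(\sV+\sR))
\]
formed by the monomials which contain $\sR$ and have degree at most $p$. Each monomial of $P_m-F(\sR)$ contains $\sV$. Write
\[
EP_m=(1+Q_m)\sR+G_m(\sR),
\]
where $G_m$ has only terms of degree at least $2$. Put
\begin{gather*}
\Delta_m:=-\log_p(1+Q_m),\qquad T_m:=e^{\Delta_m},\qquad\wh T_m:=\sum_{i=0}^p(-Q_m)^i,\\
\wh F_m(\sR):=\sR+G_m(\wh T_m\sR).
\end{gather*}
Let $F_m$ be obtained from $\wh F_m$ by deleting the monomials of length $>\ell_m$. Finally, replace the first symbol $y\sV$ in each monomial of $F(\sV)$ by $y\sR$, and apply $E$. The result is of the form $a_m\sR$, which defines $a_m\in\cA_m$.
\end{numba}

\begin{la}\label{formalest}
One can choose a non-decreasing sequence $p_m\to\infty$ with $p_m\leq m$ such that the following holds for all fixed $\lambda$ and $q$.
\begin{itemize}
\item[\rm(a)] $\wn{F_m}_\lambda+\wn{P_m}_\lambda+\wn{G_m}_\lambda\leq\sm_m$ and $\wn{\Delta_m}_\lambda+\wn{a_m-1}_\lambda\leq\sm_m\tau_m$.
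\item[\rm(b)] $\wn{(1+Q_m)T_m-1}_\lambda+\wn{T_m-\wh T_m}_\lambda+\wn{\wh F_m-F_m}_\lambda\ls\ve_m^q$.
\item[\rm(c)] $\wn{(T_j\cdots T_m)^{\pm1}}_\lambda\leq C_\lambda$ for all $j\leq m$.
\end{itemize}
\end{la}
\begin{proof}
Submultiplicativity and (\ref{elim}) provide an increasing function $C(p)\geq p$ with the following property. If $\wn{F_{m-1}}_m\leq\mu$ and
\[
\vartheta:=\tau_m(2e^m\mu)^{C(p)}\leq1,
\]
then $\wn{P_m}_m\leq\vartheta/\tau_m$, and the $\wn\cdot_m$-norms of $Q_m$, $\Delta_m$, $a_m-1$, $EP_m-F_{m-1}$ and $\wh F_m-F_{m-1}$ are at most $\vartheta$. Enlarging $C(p)$, we may also assume that $(1+Q_m)T_m-1$ and $T_m-\wh T_m$ have norm at most $\vartheta^{p+1}$, since they are entire functions of $Q_m$ vanishing to order $p+1$.

Put $\mu_m:=\exp\sum_{j\leq m}(\ell_j+1)$. Then $\log\mu_m=O((3/2)^m/\sqrt m)$, whence $(2e^m\mu_m)^{m^{1/4}}$ is slow. Choose $m_*\geq C(1)^4$ such that $\tau_m(2e^m\mu_m)^{m^{1/4}}\leq\ve_m^{1/2}$ for $m\geq m_*$. For $m<m_*$, take $p_m:=1$; then $F_m=\sR$ and $T_m=a_m=1$. For $m\geq m_*$, let $p_m$ be the largest $p$ with $C(p)\leq m^{1/4}$. Induction gives
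\[
\wn{F_{m-1}}_m\leq e^{\ell_m}\mu_{m-1},\qquad\wn{F_m}_m\leq\wn{\wh F_m}_m\leq e^{\ell_m}\mu_{m-1}+1\leq\mu_m .
\]
This proves (a) and the first two estimates in (b). For $m\geq\lambda$, we have $\wn{\wh F_m-F_m}_\lambda\leq e^{-(m-\lambda)\ell_m}\mu_m$, which decays faster than each power of $\ve_m$. Assertion (c) follows from $\sum_m\wn{\Delta_m}_\lambda<\infty$.
\end{proof}

\section{Evaluation of the recursion}\label{eval}

We let the construction start at a large stage $m_0$, which is fixed in \ref{constants}. In this section, constants and slow sequences do not depend on $m_0$. Given $h_j\in H$ for $m_0\leq j\leq m$, put $h_j:=\id$ for $j<m_0$, and define a homomorphism $\rho\colon\Gamma_m\to H$ by
\[
\rho(x_{j,y}):=\rho(y)h_j\rho(y)^{-1}.
\]

\begin{la}\label{letters}
Let $m_0$ be large, and assume that $|h_j|_0\leq\ve_j^{1/4}$ and $|h_j|_2\leq\frac12$ for all $j$. Then each letter $x$ of stage $j$ satisfies
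\[
|\rho(x)|_1\leq\tfrac12,\qquad|\rho(x)|_0\leq\sm_j|h_j|_0,\qquad|\rho(x)|_k\leq\sm_j\max_{i\leq j}|h_i|_k .
\]
If $\wh\rho$ belongs to a second such sequence $(\wh h_j)$, then $\|\rho(x)-\wh\rho(x)\|_0\leq\sm_j\max_{i\leq j}\|h_i-\wh h_i\|_0$.
\end{la}
\begin{proof}
We use induction on $j$. The map $\rho(x_{j,y})$ is a word of length at most $2\ell_j+1$ in $h_j$ and the images of earlier letters. By (\ref{prod}), all its subwords have Lipschitz constant at most $C^{\ell_j}$. This gives the estimate of $|\rho(x)|_0$. It also shows, with (\ref{prod}), that passing to stage $j$ costs a factor $C_k^{\ell_j}$ in the last two estimates. The product of these factors is slow. Interpolation between $|\cdot|_0$ and $|\cdot|_2$ now gives $|\rho(x)|_1\leq\sm_j\ve_j^{1/8}\leq\frac12$.
\end{proof}

\begin{numba}\label{small}
A sequence $V=(V_j)_{j\geq m_0}$ in $\cg$, finite or infinite, is called \emph{small} if $\|V_j\|_0\leq3\ve_j$ and $\|V_j\|_{20}\leq3$. Then Lemma~\ref{letters} applies to
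\[
h_j:=\exp(V_j/\tau_j).
\]
We let $a=\sum\alpha_yy\in\cA_m$ act on $\cg$ as $\sum\alpha_y\Ad(\rho(y))$. Polynomials are evaluated accordingly, using the bracket of $\cg$.

Suppose that also $\|V_j\|_k\leq\Lambda$ for all $j$, where $k\geq20(l+1)$. Then $\|V_j\|_{2l+2}\ls\ve_j^{9/10}$, so that $|h_j|_{2l+2}\ls1$. Lemma~\ref{letters} and (\ref{interp}) give $|\rho(x)|_{l+1}\ls1$ for all letters. Hence there is $\lambda=\lambda(l,\Lambda)$ such that
\begin{equation}\label{opnorm}
\|aZ\|_l\leq\wn a_\lambda\|Z\|_l\qquad(a\in\cA_m,\ Z\in\cg).
\end{equation}
For $X\in\cg$, put $R_{m_0-1}:=X$, $g_{m_0-1}:=\id$, $B_{m_0-1}:=1$ and
\begin{align*}
R_m&:=T_m^{-1}(R_{m-1}-V_m),&B_m&:=T_{m_0}\cdots T_m,\\
g_m&:=g_{m-1}\exp(a_mV_m),&\Psi^q_m&:=g_m\exp F_m^{\leq q}(R_m).
\end{align*}
These depend smoothly on $X,V_{m_0},\dots,V_m$, since there are finitely many letters and the series in $\cA_m$ converge with each exponential weight. Note that
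\begin{equation}\label{Rm}
R_m=B_m^{-1}X-\sum_{j=m_0}^m(T_j\cdots T_m)^{-1}V_j .
\end{equation}
\end{numba}

\begin{la}\label{flat}
For all $l$ and $q$, there is $k$ with the following property. If $V$ is small, $\|X\|_k\leq\Lambda$, $\|V_j\|_k\leq\Lambda$ for $j\leq m$, and $\|R_m\|_0\leq\ve_m$, then
\[
\|\Psi^q_m-\Psi^q_{m-1}\|_l\ls\ve_m^{q/5},
\]
with a constant depending on $l,q,\Lambda$.
\end{la}
\begin{proof}
For bounded $m$, both terms are bounded, even without the hypothesis on $R_m$. So let $m$ be large, with $p_m\geq q$. Put $\kappa:=\ve_m^{7/30}$, $W:=V_m$, $Z:=T_mR_m$ and $F:=F_{m-1}$. Each step below loses a number of derivatives which depends only on $l$ and $q$. By (\ref{Rm}), (\ref{opnorm}) and interpolation, we can choose $k$ so large that (\ref{opnorm}) holds for all norms which occur, and that $W$, $R_m$ and $Z$ are $\ls\ve_m^{9/10}=\tau_m\kappa$ in these norms. A monomial $u$ of degree $j\leq q^2$, evaluated at such fields, is then $\ls\wn u_\lambda\,\ve_m^{9j/10}$ for a fixed $\lambda$. Write $\equiv$ for equality up to an error $\sm_m\kappa^q$ in the norms required.

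The letter $x_{m,y}$ acts as $\Ad(\exp A)$, where $A=\Ad(\rho(y))W/\tau_m$ has size at most $\sm_m\kappa$. Moreover, $\log_{p_m}(x)-\log_q(x)$ is the product of $(x-1)^{q+1}$ and a polynomial of slow norm. By (\ref{adlog}), therefore,
\[
d(y\sV)\equiv\ad(\Ad(\rho(y))W)
\]
as operators with a fixed loss of derivatives.

Let $u$ be a monomial over $\Gamma_{m-1}$ of length at most $\ell_m$, with $i$ symbols $y\sV$ and $j\geq1$ symbols $y\sR$. We claim that
\begin{equation}\label{Eu}
(Eu)^{\leq q}(Z)-u^{\leq q}(W,Z)\quad\mbox{has size at most}\quad\sm_m\kappa^q\wn u_\lambda,
\end{equation}
for a fixed $\lambda$. If $i+j\leq q$, replace the factors $d(y\sV)$ by brackets, one at a time. If $j>q$, both terms vanish. If $j\leq q<i+j$, the second term vanishes, and the first is $\ls\kappa^{i+j}\wn u_\lambda$ by (\ref{elim}). This proves the claim.

Sum (\ref{Eu}) over the monomials of $P_m$. The terms without $\sR$, which were omitted from $P_m$, are those of $\BCH(-F(\sV),F(\sV))$, and evaluate to $0$ in each degree. Hence
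\[
(EP_m)^{\leq q}(Z)\equiv P_m^{\leq q}(W,Z)\equiv\BCH_q(-F^{\leq q}(W),F^{\leq q}(W+Z)).
\]
Using (\ref{Eu}) with $W$ in place of $Z$, we also get $a_mW\equiv F^{\leq q}(W)$. On the other hand, Lemma~\ref{formalest}\,(b) gives
\[
(EP_m)^{\leq q}(Z)=(1+Q_m)T_mR_m+G_m^{\leq q}(T_mR_m)\equiv\wh F_m^{\leq q}(R_m)\equiv F_m^{\leq q}(R_m).
\]
As $W+Z=R_{m-1}$, we deduce from (\ref{bch}) that
\[
\exp(-a_mV_m)\exp F_{m-1}^{\leq q}(R_{m-1})\equiv\exp F_m^{\leq q}(R_m).
\]
Compose with $g_m$, which is bounded in $|\cdot|_{l+1}$ by (\ref{prod}). Since $\sm_m\kappa^q\ls\ve_m^{q/5}$, the lemma follows.
\end{proof}

\begin{la}\label{deriv}
For all $N\geq1$, $l$ and $q$, there is $k$ with the following property. Let $X(s)$ and $V_j(s)$, $j\leq m$, be smooth curves in $\cg$. Assume that, at $s=s_0$,
\[
\|V_j\|_0\leq2\ve_j,\quad\|V_j\|_{20}\leq2,\quad\|X\|_k,\|V_j\|_k\leq\Lambda,\quad\|R_m\|_0\leq\ve_{m+1},
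\]
and $\|\partial_s^iX\|_k,\|\partial_s^iV_j\|_k\leq\omega^i$ for $1\leq i\leq N$. Then, at $s_0$,
\[
\|\partial_s^NR_m\|_l\ls(\omega\ve_m^{-4})^N,\qquad\|\partial_s^N(\Psi_m^q-\Psi_{m-1}^q)\|_l\ls\ve_m^{q/5}(\omega\ve_m^{-4})^N,
\]
with constants depending only on $N,l,q,\Lambda$.
\end{la}
\begin{proof}
We may replace the curves by their Taylor polynomials of order $N$. Substitute $s=s_0+\ve_m^2t/\omega$, with $t\in[0,1]$. The resulting families differ from their values at $t=0$ by $O(\ve_m^2)$ in $C^k([0,1]\times K)$. They thus form a small, bounded sequence on $[0,1]\times K$, where all of the above applies (see \ref{norms}). By (\ref{Rm}) and (\ref{opnorm}), $R_m$ is bounded in $C^{l+N}([0,1]\times K)$. This gives the first estimate. It also shows that $\|R_m\|_0\leq\ve_{m+1}+C\ve_m^2\leq\ve_m$ for $t\leq\ve_m^2$ and large $m$. Now substitute $s=s_0+\ve_m^4t/\omega$ instead, and apply Lemma~\ref{flat} on $[0,1]\times K$ with $l+N$ in place of $l$.
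\end{proof}

\section{Selection of the vector fields}\label{select}

We now describe how $V_m$ is chosen near a prescribed function $u_m$. The rule prefers velocities of paths with many bounded derivatives. These bounds are measured against the earlier choices, so that a poor choice at an early stage does no lasting harm.

\begin{numba}\label{constants}
Put $\beta:=8b+4$ and $\nu:=6n+20$. Let $k_*\geq2020$ be at least the number $k$ of Lemma~\ref{deriv} for $N=1$, $l=0$ and $q=5(\nu+5)$. Put
\[
k_1:=100\beta k_*,\qquad k_2:=2000\beta(k_1+1).
\]
The stage $m_0$ is chosen last. It has to be large enough for finitely many estimates below, in which a constant or a slow sequence independent of $m_0$ is absorbed by a power of $\ve_m$, for all $m\geq m_0$.
\end{numba}

\begin{numba}
Choose finite sets $K_1\sub K_2\sub\cdots\sub K$ such that $K_m$ is $\eta_m$-dense and has $\ls\eta_m^{-n}$ points. For a function $w\colon K\to\R^n$, put $\pi_mw:=(w(x)/\eta_m)_{x\in K_m}$. An \emph{input} is a sequence $u=(u_j)_{j\geq m_0}$ of arbitrary functions $K\to\R^n$ which are bounded by $1$. A \emph{cell of stage $m$} is a tuple $z=(z_{m_0},\dots,z_m)$ of integer vectors in the target space of $\pi_m$. We call $z$ \emph{active} for $u$ if
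\[
\max_{j\leq m}\|\pi_mu_j-z_j\|_\infty\leq1,
\]
and \emph{near} $u$ if this maximum is at most $2$. We consider only cells which are near some input; there are finitely many at each stage.

Fix a smooth function $\chi\geq0$ with support in $]{-1},1[$ and $\sum_{i\in\mathbb Z}\chi(\cdot-i)=1$. Let $\chi_z(u)$ be the product of the values of $\chi$ at all coordinates of the vectors $\pi_mu_j-z_j$, $j\leq m$. At each stage, $\sum_z\chi_z=1$, and only active cells contribute.

A cell $z'$ of stage $j<m$ \emph{precedes} $z$ if there is an input for which $z'$ is active and $z$ is near. Let $z$ be near $u$. Then all cells of earlier stages which are active for $u$ precede $z$. Conversely, each cell preceding $z$ is near $u$, because $K_j\sub K_m$ and $4\eta_m\leq\eta_j$.
\end{numba}

\begin{numba}
By recursion on the stage $m$, we assign a path $c_z$ to each cell $z$. Let $L_l(z)$ be the maximum of $\ve_m^{-1}$ and the numbers $|c_{z'}|_l$, where $z'$ precedes $z$. A path $c$ is a \emph{candidate of level $k$} for $z$ if
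\[
|c|_0\leq\ve_m^{1/2},\qquad\|\pi_mc'(0)-z_m\|_\infty\leq4,\qquad|c|_l\leq\ve_m^{-\beta}L_l(z)\;\;\mbox{for $1\leq l\leq k$.}
\]
Let $c_z$ be the constant path if this is a candidate, or if there is no candidate of level $1$. Otherwise, let $c_z$ be a candidate of the largest possible level $k\leq m$. Put
\[
V_m(u):=\sum_{z\text{ of stage }m}\chi_z(u)\,c_z'(0)\in\cg .
\]
This depends only on $u_{m_0},\dots,u_m$. We say that \emph{stage $m$ has level $k$} for $u$ if $c_z$ is a candidate of level $k$ for each cell $z$ of stage $m$ near $u$. We call $u$ \emph{good up to stage $m$} if each stage $j\leq m$ has level $k_1$, and smooth functions $w_j$ are given such that
\[
\|w_j\|_0\leq\ve_j,\qquad\|w_j\|_1\leq1,\qquad\|u_j-w_j\|_0\leq\eta_j .
\]
\end{numba}

\begin{la}\label{good}
Let $u$ be good up to stage $m$, let $z$ be an active cell of stage $j\leq m$, and put $v:=c_z'(0)$.
\begin{itemize}
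\item[\rm(a)] We have $|c_z|_{k_1}\leq\ve_j^{-3\beta}$, $|c_z|_{100}\leq\frac12$, $\|v-w_j\|_0\ls\eta_j$, $\|v\|_0\leq2\ve_j$ and $\|v\|_{k_*}\leq\ve_j^{9/10}$.
\item[\rm(b)] If $k\geq100\beta l$, $l\geq1$, and the stages $m_1,\dots,m$ have level $k$, then $\|v\|_l\leq C\ve_j^{9/10}$. Here $C$ depends only on $k,m_0,m_1$, and only on $k$ if $m_1=m_0$.
\end{itemize}
The estimates for $v$ also hold for $V_j(u)$. In particular, these fields form a small sequence.
\end{la}
\begin{proof}
Suppose that the stages $m_1,\dots,m$ have level $k$. We claim that $|c_z|_k\leq C\ve_j^{-3\beta}$ for all cells near $u$ of stage $j\leq m$, with $C=1$ if $m_1=m_0$. Choose $C\geq1$ to cover the finitely many cells of the stages before $m_1$. The claim follows by induction, since predecessors of near cells are near and $\ve_j^{-\beta}\ve_{j-1}^{-3\beta}=\ve_j^{-3\beta}$.

Take $k=k_1$ and interpolate with $|c_z|_0\leq\ve_j^{1/2}$. This gives $|c_z|_{100}\leq\frac12$, so that $\|v\|_1\leq1$. As $v-w_j$ is $O(\eta_j)$ on $K_j$, it is $O(\eta_j)$ on $K$. Thus $\|v\|_0\leq2\ve_j$. Interpolation with $\|v\|_{k-1}\leq C\ve_j^{-3\beta}$ yields $\|v\|_l\ls C\ve_j^{19/20}$ for $k\geq100\beta l$, and hence the remaining assertions.
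\end{proof}

For the next two lemmas, let $u$ be good up to stage $m-1$ (no condition if $m=m_0$), and let $V_j:=V_j(u)$. Let $c_0$ be a path with
\begin{equation}\label{datum}
|c_0|_{100}\leq\ve_{m_0}^{1/2},\qquad|c_0|_{k_1}\leq\ve_{m_0}^{-1}.
\end{equation}
We form $R_{m-1}$ with $X:=c_0'(0)$. Let $L_l$ be the maximum of $\ve_m^{-1}$, $|c_0|_l$ and the numbers $|c_z|_l$, for the active cells $z$ of stages $<m$. Then $L_{k_1}\leq\ve_m^{-3\beta}$. We shall use the following consequence of (\ref{interp}).
\begin{itemize}
\item[$(*)$] Let $f,\wh f$ be two paths, or two diffeomorphisms, with $|f|_{100}\ls1$, $|\wh f|_{k_1}\leq\ve_m^{-4\beta}$ and $\|f-\wh f\|_0\leq\ve_m^{19/10}$. Then $|\wh f|_{100}\leq\ve_m^{-1/10}$, and hence $\|f-\wh f\|_{40}\leq\ve_m$.
\end{itemize}

\begin{la}\label{approx}
Let $U=a_jV_j$ with $j<m$, or let $U=R_{m-1}$ and assume that $\|R_{m-1}\|_0\leq\ve_m$. Then $\|U\|_1\leq\frac12$, and there is a path $c$ such that, for all $l\geq1$,
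\[
\|c'(0)-U\|_0+\sup_t\|c(t)-\exp(tU)\|_0\leq\sm_m\ve_m^2,\qquad|c|_l\leq\sm_m\ve_m^{-8b}L_l .
\]
The slow sequences depend on $l$, but not on $m_0$, $u$ or $c_0$.
\end{la}
\begin{proof}
By (\ref{Rm}) and Lemma~\ref{formalest}, $U$ is a sum of at most $m$ terms $AZ$. Here $Z$ is $X$ or some $V_i$, and $A\in\cA_{m-1}$ satisfies $\wn A_\lambda\leq C_\lambda$ for all $\lambda$, with universal constants. Thus $\|U\|_2\ls m$. For $U=R_{m-1}$, interpolation gives $\|U\|_1\leq\frac12$; for $U=a_jV_j$, this follows from (\ref{opnorm}).

Put $\delta:=\ve_m^4$. Apply Lemma~\ref{trotter} to $V_i/\tau_i$ for each $i<m$, and let $\wh h_i$ be the end point of the resulting path. Then $\|\wh h_i-h_i\|_0\ls\delta$ and $|\wh h_i|_l\ls\delta^{-b}L_l$. By $(*)$, $|\wh h_i|_4\leq\frac12$, and Lemma~\ref{letters} applies to $(\wh h_i)$.

For each $\alpha>0$, the words of length $>\alpha\log(1/\ve_m)$ contribute $O(\ve_m^2)$ to $\|AZ\|_0$. This follows from (\ref{opnorm}) and the bound $\wn A_\lambda\leq C_\lambda$ for large $\lambda$. By a diagonal argument, the same is true of the words of length $>r_m$, for some sequence $r_m=o(\log(1/\ve_m))$. For $\ell(y)\leq r_m$, Lemma~\ref{letters} and (\ref{prod}) give
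\[
|\rho(y)|_4+|\wh\rho(y)|_4\leq\sm_m,\qquad\|\rho(y)-\wh\rho(y)\|_0\leq\sm_m\delta .
\]
Hence $\|\rho(y)-\wh\rho(y)\|_1\leq\sm_m\delta^{1/2}$, and likewise for $y^{-1}$. It follows that $\|\Ad(\rho(y))Z-\Ad(\wh\rho(y))Z\|_0\leq\sm_m\ve_m^2$.

Discard the long words and replace $\rho$ by $\wh\rho$. We obtain a finite sum $\wh U=\sum_i\alpha_i\wh c_i{}'(0)$ with
\[
\|\wh U-U\|_0\leq\sm_m\ve_m^2,\qquad\sum_i|\alpha_i|\ls m .
\]
Each $\wh c_i$ is the conjugate by some $\wh\rho(y)$ of $c_0$ or of a path $c_z$ with $z$ active. By Lemma~\ref{letters} and (\ref{prod}), $|\wh c_i|_4\leq\sm_m$ and $|\wh c_i|_l\leq\sm_m\delta^{-b}L_l$. Thus $\|\wh U\|_2\leq\sm_m$, and $\|\wh U\|_1\leq1$ by interpolation. Applying Lemma~\ref{trotter} to $\wh U$, we get the desired path.
\end{proof}

\begin{la}\label{step}
Let $w_m$ be one of the functions
\[
{\rm(i)}\;\;R_{m-1},\qquad\qquad{\rm(ii)}\;\;g_{m-1}^{-1}c_0(1)-\id .
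\]
If $\|w_m\|_0\leq\ve_m$ and $\|u_m-w_m\|_0\leq\eta_m$, then $u$ is good up to stage $m$. Moreover, for each $k$ there is $m(k)$, independent of $m_0$, such that stage $m$ has level $k$ whenever $m\geq m(k)$ and $|c_0|_k\leq\ve_m^{-1}$.
\end{la}
\begin{proof}
We have $\|w_m\|_1\leq1$, by Lemma~\ref{approx} in case (i) and by (\ref{prod}) in case (ii). We claim that there is a path $c$ with
\begin{equation}\label{cand}
|c|_0\ls\ve_m,\qquad\|c'(0)-w_m\|_0\leq\eta_m,\qquad|c|_l\leq\sm_m\ve_m^{-8b-3}L_l\;\;\mbox{for all $l$.}
\end{equation}
In case (i), this follows from Lemma~\ref{approx}. In case (ii), let $\wh c_j$ be the path which that lemma provides for $a_jV_j$. Since $\|a_jV_j\|_{100}\ls\ve_j^{9/10}$, we deduce from $(*)$ that $|\wh c_j|_{40}\ls\ve_j^{9/10}$. Hence $\tilde c:=(\wh c_{m_0}\cdots\wh c_{m-1})^{-1}c_0$ satisfies
\[
|\tilde c|_{40}\leq\sigma_*,\qquad|\tilde c|_l\leq\sm_m\ve_m^{-8b}L_l,\qquad\|\tilde c(1)-\id-w_m\|_0\leq\sm_m\ve_m^2 .
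\]
Lemma~\ref{shorten}, applied with $\ve=2\ve_m$, now gives (\ref{cand}).

Let $z$ be a cell of stage $m$ near $u$. Then $\|\pi_mc'(0)-z_m\|_\infty\leq1+1+2$. If $|c_0|_k\leq\ve_m^{-1}$, then $L_l\leq L_l(z)$ for $l\leq k$. As $\beta=8b+4$, the path $c$ is a candidate of level $k$ once $m$ exceeds a bound $m(k)\geq k$. So the chosen path $c_z$ is one as well. We take $m_0\geq m(k_1),m(k_2)$; then (\ref{datum}) shows that stage $m$ has level $k_1$.
\end{proof}

\section{Construction of a chart}\label{chart}

\begin{numba}\label{defPhi}
Consider the open convex set
\[
\Omega:=\{X\in\cg\colon\|X\|_0<\ve_{m_0},\ \|X\|_{k_1}<1\}.
\]
For $X\in\Omega$, the path $c_0(t):=\exp(tX)$ satisfies (\ref{datum}). Define recursively
\[
u_m:=w_m:=R_{m-1},\qquad V_m:=V_m(u).
\]
If $\|R_{m-1}\|_0\leq\ve_m$, then Lemmas~\ref{step} and \ref{good} give $\|R_m\|_0\ls\|R_{m-1}-V_m\|_0\ls\eta_m$, whence $\|R_m\|_0\leq\ve_{m+1}$. So $u$ is good up to every stage. By the same lemmas, for each $l$ there is $k$ such that
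\begin{equation}\label{decay}
\|c_z'(0)\|_l\leq C\ve_m^{9/10}\;\;\mbox{for active $z$ of stage $m$,}\qquad\|V_m\|_l\leq C\ve_m^{9/10},
\end{equation}
where $C$ is uniform in $m$ and in $X$, as long as $\|X\|_k$ is bounded.

Consequently, the operators $B_m^{\pm1}$ converge in the operator norm for each $\|\cdot\|_l$ to mutually inverse automorphisms $B^{\pm1}$ of $\cg$. As $\|R_m\|_0\to0$, we have
\begin{equation}\label{series}
R_{m-1}=V_m+T_mV_{m+1}+T_mT_{m+1}V_{m+2}+\cdots,
\end{equation}
so that $\|R_{m-1}\|_l\leq C\ve_m^{9/10}$ for each $l$. By (\ref{prod}), the sequences $g_m$ and $g_m^{-1}$ converge in $C^\infty(K,\R^n)$. We put
\[
\Phi(X):=\lim_{m\to\infty}g_m\in H .
\]
Then $\Phi(X)=\lim_m\Psi_m^q$ for each $q$. For $X=0$, only constant paths are selected, and thus $\Phi(0)=\id$.
\end{numba}

\begin{prop}\label{smooth}
The map $\Phi\colon\Omega\to C^\infty(K,\R^n)$ is smooth.
\end{prop}
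\begin{proof}
By \ref{calc}\,(b), it suffices to consider a smooth curve $X(s)$ in $\Omega$, with $s$ in a compact interval. Each $V_m$ is smooth in $s$. Fix $N$ and $l$, let $q:=5N(\nu+4)+5$, and let $k$ be large enough for Lemma~\ref{deriv} for all orders up to $N$. We claim that there is $A\geq1$ with
\begin{equation}\label{growth}
\|\partial_s^iV_m\|_k\leq(A\ve_m^{-\nu})^i\qquad(1\leq i\leq N,\ m\geq m_0).
\end{equation}
We take $A$ so large that it also bounds the derivatives of $X$. Suppose that (\ref{growth}) holds for the indices below $m$. Lemma~\ref{deriv} gives $\|\partial_s^iu_j\|_0\ls(A\ve_{m-1}^{-\nu-4})^i$ for $j\leq m$. Each $\chi_z$ is a product of $\ls m\eta_m^{-n}$ factors. Apply the Leibniz rule and sum over $z$; the factors which are not differentiated sum to $1$. We get
\begin{equation}\label{leibniz}
\sum_z|\partial_s^i\chi_z(u)|\ls(m\eta_m^{-n-1}A\ve_{m-1}^{-\nu-4})^i\leq(mA\ve_m^{1-\nu})^i,
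\end{equation}
because $\frac85(n+1)+\frac23(\nu+4)\leq\nu-1$. The constant does not depend on $A$. In view of (\ref{decay}), this proves (\ref{growth}) for $m$, provided that $m$ exceeds a bound independent of $A$. We choose $A$ to cover the finitely many smaller indices.

Now Lemma~\ref{deriv} shows that $\|\partial_s^i(\Psi^q_m-\Psi^q_{m-1})\|_l\leq C\ve_m$ for $i\leq N$. Hence $\Psi_m^q$ converges together with $N$ derivatives in $s$, for the norm $\|\cdot\|_l$.
\end{proof}

For $X\in\Omega$ and $Y\in\cg$, put
\[
\theta(X)Y:=\frac{d}{ds}\Big|_{s=0}\Phi(X)^{-1}\Phi(X+sY)\in\cg .
\]
Then $\theta$ is smooth, and $d\Phi(X,Y)=D\phi\cdot\theta(X)Y$ with $\phi:=\Phi(X)$.

\begin{prop}\label{invert}
For all $X,X'\in\Omega$, we have
\begin{equation}\label{bilip}
\|X-X'\|_0\leq2\|\Phi(X)-\Phi(X')\|_0 .
\end{equation}
Each $\theta(X)$ is an automorphism of $\cg$, and $(X,Z)\mto\theta(X)^{-1}Z$ is smooth.
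\end{prop}
\begin{proof}
Let $\|Y\|_0\leq1$, and let a dot denote the derivative along $X+sY$ at $s=0$. We regard $R_m$ and $\Psi^q_m$ as functions of the independent variables $X$ and $V$. Then
\[
\dot R_m=B_m^{-1}Y+\partial_VR_m\cdot\dot V,
\]
and the first term is $\ls1$ in $\|\cdot\|_0$. To the second we apply Lemma~\ref{deriv}, with $X$ held constant, $N=1$, $l=0$, $k\leq k_*$ and $\Lambda=1$. The induction leading to (\ref{leibniz}) then works with $A=1$ from the stage $m_0$ on, as all constants are independent of $m_0$. It gives $\sum_z|\dot\chi_z|\leq\ve_m^{-\nu}$ at each stage $m$. By (\ref{decay}), $\|\dot V_m\|_k\leq C_k\ve_m^{-\nu}$ for all $k$, with $C_{k_*}=1$. Take $q:=5(\nu+5)$. Lemma~\ref{deriv} yields
\begin{equation}\label{Vpart}
\|\partial_V(\Psi^q_m-\Psi^q_{m-1})\cdot\dot V\|_l\leq C_l\,\ve_m\quad\mbox{for each $l$.}
\end{equation}
The constants $C_l$ are uniform for $X$ in bounded sets. For $l=0$, the constant is independent of $X$ and $m_0$.

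By the preceding proof, $d\Phi(X,Y)$ is the limit of $\partial_X\Psi_m^q\cdot Y+\partial_V\Psi^q_m\cdot\dot V$. The polynomial $F_m^{\leq q}$ has linear part $\sR$ and slow norms, while $\|R_m\|_l=O(\ve_m^{9/10})$ for all $l$. So the first summand tends to $D\phi\cdot B^{-1}Y$. The second is the sum of the terms in (\ref{Vpart}) up to stage $m$, since $\Psi^q_{m_0-1}$ does not depend on $V$. Thus
\[
\theta(X)=B^{-1}+S(X),
\]
where $S(X)\colon\cg\to\cg$ satisfies, for all $Y\in\cg$,
\[
\|S(X)Y\|_l\leq C_l\|Y\|_0\;\;\mbox{for each $l$,}\qquad\|S(X)Y\|_0\ls\ve_{m_0}\|Y\|_0 .
\]
Moreover, $\|B^{-1}Y-Y\|_0\ls\ve_{m_0}^{1/2}\|Y\|_0$ and $|\phi|_1\ls\ve_{m_0}^{1/2}$. For large $m_0$, therefore,
\[
\|\theta(X)Y-Y\|_0\leq\tfrac12\|Y\|_0,\qquad\|d\Phi(X,Y)-Y\|_0\leq\tfrac12\|Y\|_0 .
\]
As $\Omega$ is convex, the second inequality implies (\ref{bilip}).

By the first inequality, $\theta(X)$ extends to an automorphism of the completion $\cg_0$ of $(\cg,\|\cdot\|_0)$. The operators $B^{\pm1}$ extend to $\cg_0$, and the extension of $S(X)$ maps $\cg_0$ into $\cg$. If $Z\in\cg$ and $Y\in\cg_0$ solves $\theta(X)Y=Z$, then $Y=B(Z-S(X)Y)\in\cg$. So $\theta(X)$ is bijective on $\cg$, and $\|\theta(X)^{-1}Z\|_l\leq C_l\|Z\|_l$, uniformly for $X$ in bounded sets.

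If $(X_i,Z_i)\to(X,Z)$, then the sequence $\theta(X_i)^{-1}Z_i$ is bounded in $\cg$, and hence relatively compact. Each cluster point $Y$ solves $\theta(X)Y=Z$. Thus the inverse is continuous, and it is smooth by \ref{calc}\,(c).
\end{proof}

It remains to see that the image of $\Phi$ is large. Put
\[
\cN:=\{c(1)\colon\mbox{$c$ is a path with $|c|_0<\ve_{m_0}/2$ and $|c|_{k_2}<1$}\}.
\]

\begin{prop}\label{onto}
Let $\phi=c(1)\in\cN$, with $c$ as above. Then $\phi=\Phi(X)$ for some $X\in\Omega$. For each $l$, there is $k$ such that $\|X\|_l$ is bounded in terms of $|c|_k$.
\end{prop}
\begin{proof}
The path $c_0:=c$ satisfies (\ref{datum}). Let $\cF$ be the set of all sequences $f=(f_m)_{m\geq m_0}$ of functions $K\to\R^n$ with $\|f_m\|_0\leq\eta_m$. It is convex, and compact for pointwise convergence. Given $f\in\cF$, define recursively
\[
\psi_m:=g_{m-1}^{-1}\phi,\qquad w_m:=\psi_m-\id,\qquad u_m:=w_m+f_m,\qquad V_m:=V_m(u).
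\]
We have $\|w_{m_0}\|_0\leq\ve_{m_0}$. If $\|w_m\|_0\leq\ve_m$, then Lemmas~\ref{step} and \ref{good} give $\|V_m-w_m\|_0\ls\eta_m$. Moreover,
\begin{equation}\label{aV}
\|a_mV_m-V_m\|_0\leq\sm_m\ve_m^{5/3},\qquad\|a_mV_m\|_1\ls\ve_m^{9/10}.
\end{equation}
Since $\psi_{m+1}=\exp(-a_mV_m)\psi_m$, we get
\[
\|w_{m+1}-(w_m-a_mV_m)\|_0\ls\|a_mV_m\|_1(\|w_m\|_0+\|a_mV_m\|_0)\ls\ve_m^{19/10}.
\]
Thus $\|w_{m+1}\|_0\ls\eta_m$, and so $\|w_{m+1}\|_0\leq\ve_{m+1}$. Hence $u$ is good up to every stage, and $g_m\to\phi$.

As in \ref{defPhi}, the estimates (\ref{decay}) hold, now with constants which depend on a bound for some $|c|_k$. Therefore $X:=\sum_{j\geq m_0}B_{j-1}V_j$ converges in $\cg$, with the asserted bounds, and the remainders of $X$ are given by (\ref{series}). All stages have level $k_2$. By Lemma~\ref{good}\,(b) and (\ref{opnorm}), this implies $\|X\|_{k_1}\ls\ve_{m_0}^{9/10}$, so that $\|X\|_{k_1}<1$.

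Put $\tilde f_m:=R_{m-1}-w_m$. By (\ref{series}) and Lemma~\ref{formalest}, $R_{m-1}$ differs from $\sum_{j\geq m}V_j$ by at most $\sm_m\tau_m\ve_{m+1}$ in $\|\cdot\|_0$. Next, $\psi_m=\prod_{j\geq m}\exp(a_jV_j)$. So (\ref{sum}) and (\ref{aV}) show that $w_m$ differs from the same sum by at most $\sm_m\ve_m^{5/3}$. Hence $\|\tilde f_m\|_0\leq\eta_m$, that is, $\tilde f\in\cF$.

Each $V_m$ depends continuously on finitely many of the values $f_j(x)$, and the series (\ref{series}) converges uniformly in $f$. So $f\mto\tilde f$ is a continuous self-map of $\cF$. It has a fixed point, by the Schauder--Tychonoff theorem. For this fixed point, $u_m=R_{m-1}$ for all $m$, and $\|X\|_0\leq|\phi|_0+\eta_{m_0}<\ve_{m_0}$. Thus $X\in\Omega$, and $(V_m)$ is the sequence assigned to $X$ in \ref{defPhi}. We conclude that $\Phi(X)=\lim g_m=\phi$.
\end{proof}

\section{The Lie group structure}\label{lie}

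By (\ref{bilip}) and Proposition~\ref{onto}, $\Phi^{-1}$ is defined on $\cN$.

\begin{la}\label{initial}
Let $W$ be an open subset of a locally convex space, and let $f\colon W\to H$ be smooth as a map to $C^\infty(K,\R^n)$. Then $f^{-1}(\cN)$ is open, and $\xi:=\Phi^{-1}\circ f\colon f^{-1}(\cN)\to\cg$ is smooth.
\end{la}
\begin{proof}
Let $f(p_0)=c(1)\in\cN$, with $c$ as in the definition of $\cN$. For $p$ near $p_0$,
\[
c_p(t):=c(t)f(p_0)^{-1}f(p_0+t(p-p_0))
\]
is a path ending at $f(p)$, and $c_p\to c$ in each norm as $p\to p_0$. Hence $f^{-1}(\cN)$ is open. By Proposition~\ref{onto}, each $\|\xi\|_l$ is bounded on some neighbourhood of $p_0$. Together with (\ref{bilip}) and (\ref{interp}), this shows that $\xi$ is continuous.

Fix $p\in f^{-1}(\cN)$ and a direction $v$, and put $X_s:=\xi(p+sv)$. Then $\|X_s-X_0\|_0=O(|s|)$ by (\ref{bilip}). Thus $\|X_s-X_0\|_l=O(|s|^{3/4})$ for each $l$, by interpolation. Taylor's formula for $\Phi$ gives
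\[
f(p+sv)-f(p)=d\Phi(X_0,X_s-X_0)+O(|s|^{3/2})
\]
in each norm. Divide by $s$ and use Proposition~\ref{invert}. We see that
\[
d\xi(p,v)=\theta(\xi(p))^{-1}\Big(\frac{d}{ds}\Big|_{s=0}f(p)^{-1}f(p+sv)\Big)
\]
exists. The expression in brackets is a smooth $\cg$-valued function of $(p,v)$. So, if $\xi$ is $C^r$, then $d\xi$ is $C^r$. By induction, $\xi$ is smooth.
\end{proof}

\noindent{\bf Proof of Theorem B, except for regularity.} By Lemma~\ref{initial}, $\Omega':=\Phi^{-1}(\cN)$ is an open $0$-neighbourhood in $\cg$. The same lemma shows that the injective maps
\[
\Omega'\to H,\quad X\mto h\Phi(X)\qquad(h\in H)
\]
have smooth transition maps, with open domains. They define a manifold structure on $H$. The inclusion into $C^\infty(K,\R^n)$ is smooth, so that $H$ is Hausdorff. By Lemma~\ref{initial} again, a map to $H$ is smooth if it is smooth as a map to $C^\infty(K,\R^n)$. In view of \ref{calc}\,(a), this is the property stated in the theorem, and it implies that the group operations are smooth. For two structures with this property, the identity map is smooth in both directions. Finally, the tangent map of the inclusion identifies $L(H)$ with $\cg$, because $d\Phi(0,\cdot)=\theta(0)$ is an automorphism of $\cg$. Under this identification, the adjoint action is $\Ad$, and hence the brackets agree.\Punkt

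\section{Regularity}

We use two results of Gl\"ockner. First, the flow of $\gamma\in L^1([0,1],C_c^\infty(\R^n,\R^n))$ exists, and depends smoothly on $\gamma$ as an absolutely continuous curve in $\Diff_c(\R^n)$ (\cite[Theorem B]{G20}, based on \cite{G16}). Second, a Lie group with sequentially complete modelling space is $L^1$-regular if each $L^1$-curve has an evolution, and the evolution map to $C([0,1],G)$ is continuous \cite[Theorem E and Lemma 1.1]{G20}.

\begin{prop}
The Lie group $H$ is $L^1$-regular.
\end{prop}
\begin{proof}
There is a continuous linear extension operator $C^\infty(K,\R^n)\to C^\infty_c(\R^n,\R^n)$; see \cite[Chapter VI]{Ste} in the convex case. For $\gamma\in L^1([0,1],\cg)$, let $\zeta_\gamma(t)$ be the restriction to $K$ of the flow of the extension. If $\gamma$ is a step function, then $\zeta_\gamma(t)\in H$. Since step functions are dense and $H$ is closed, this holds for all $\gamma$. The map $\gamma\mto\zeta_\gamma(1)$ is smooth to $C^\infty(K,\R^n)$, and hence to $H$. As $\zeta_\gamma(t)=\zeta_{{\bf 1}_{[0,t]}\gamma}(1)$, the map $(\gamma,t)\mto\zeta_\gamma(t)\in H$ is continuous. So $\gamma\mto\zeta_\gamma$ is continuous as a map to $C([0,1],H)$.

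For $\gamma$ in an open $0$-neighbourhood, $\zeta_\gamma$ has values in $\cN$. Put $\xi_\gamma:=\Phi^{-1}\circ\zeta_\gamma$. If $\gamma$ is a step function, then
\[
\xi_\gamma(t)=\int_0^t\theta(\xi_\gamma(s))^{-1}\Ad(\zeta_\gamma(s)^{-1})\gamma(s)\,ds .
\]
The operators applied to $\gamma(s)$ depend strongly continuously on $\xi_\gamma(s)$, and are equicontinuous on compact sets. Hence both sides are continuous in $\gamma\in L^1$, and the identity holds on the whole neighbourhood. It says that $\zeta_\gamma$ is absolutely continuous in $H$ and is the evolution of $\gamma$. For general $\gamma$, subdivide $[0,1]$ and use right translations. The second result quoted above completes the proof.
\end{proof}

This establishes Theorem B, and thus Theorem A.

\section{Consequences, and proof of Theorem C}

\begin{numba}
Let $K$ be a convex body. The Lie groups $\Diff_{\partial K}(K)$ and $\Diff_{\rm flat}(K)$ of \cite{GN} are closed subgroups of $\Diff(K)$ and submanifolds of $C^\infty(K,\R^n)$. By the uniqueness in Theorem B, their Lie group structures coincide with ours. In particular, they are $L^1$-regular. For polytopes, we likewise recover the structure from \cite{G22}.
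\end{numba}

\begin{numba}
Each compact manifold $M$ without boundary embeds in some $\R^n$. So Theorem B applies to the stabilizer in $\Diff(M)$ of an arbitrary family of closed subsets, smooth tensor fields or foliations, and to the centralizer of an arbitrary set of diffeomorphisms. For example, the Poisson diffeomorphisms of any Poisson structure on $M$ form an $L^1$-regular Lie group, whose Lie algebra consists of all Poisson vector fields.
\end{numba}

\noindent{\bf Proof of Theorem C.} Choose smooth functions $\chi_j\colon\R\to[0,1]$, $j\geq1$, with pairwise disjoint compact supports in $]0,1[$, such that $\chi_j=1$ near $t_j:=1/(j+1)$. For an integer $N_j\geq2$, let $\phi_j$ be the diffeomorphism of $\R^3$ which rotates $x$ about the third axis by the angle $2\pi\chi_j(x_3)/N_j$. We take the $N_j$ so large that $\phi_j\to\id$ in the $C^\infty$-topology on the closed unit ball.

Mark $N_j$ equally spaced points on the unit sphere at height $t_j$. Around these points, cut congruent caps off the ball by planes. We take the caps so small that their closures are pairwise disjoint and lie in the interior of the region where $\chi_j(x_3)=1$. Doing this for all $j$, we obtain a compact convex set $K$ with non-empty interior. Each $\phi_j$ preserves $K$ and permutes the caps at height $t_j$ cyclically.

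Let $\Sigma$ be the set of boundary points at which $K$ has more than one supporting plane. It is invariant under $\Diff(K)$, since derivatives of diffeomorphisms map tangent cones onto tangent cones. The circle bounding a cap is open and closed in $\Sigma$. Hence the identity component of $\Diff(K)$ for the $C^\infty$-topology preserves each of these circles, and contains none of the $\phi_j$. As $\phi_j\to\id$, this component is not open.\Punkt

\end{document}
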